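\documentclass[a4paper,USenglish,cleveref,autoref,thm-restate,numberwithinsect]{lipics-v2021}

\title{Kernelization for Covering Points by Hyperplanes: The Optimal Exponent in Every Dimension}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Kernelization for Covering Points by Hyperplanes}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Parameterized complexity and exact algorithms}
\keywords{kernelization, lower bounds, hyperplane cover, geometric covering}
\hideLIPIcs
\nolinenumbers

\newcommand{\bO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cover}{\textsc{$V$-Cover}}
\newcommand{\collapse}{\ensuremath{\mathsf{coNP} \subseteq \mathsf{NP}/\mathsf{poly}}}

\begin{document}

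\maketitle

\begin{abstract}
Can a given set of points in~$\R^d$ be covered by~$k$ hyperplanes? For fixed~$d$, this question can be reduced in polynomial time to one about~$\bO(k^d)$ points (Langerman and Morin, 2005). The exponent was known to be optimal in the plane (Kratsch, Philip, and Ray, 2014). We prove that it is optimal in every dimension: unless \collapse, no polynomial-time algorithm reduces to~$\bO(k^{d-\varepsilon})$ points, however large the coordinates it may use. The exponent is also~$d$ for covering by spheres and by algebraic hypersurfaces of any fixed degree. We complement this with a kernel whose total size is~$\tO(k^d \cdot \min\{k, \log \ell\})$ bits when the input coordinates have~$\ell$ bits. For coordinates of polynomial length, this matches our lower bound. Both results rest on a representation of hypergraphs by monic polynomials, in which a hypersurface that does not come from the hypergraph can cover the points on only a constant number of flats.
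\end{abstract}

\section{Introduction}

\subparagraph{Background and motivation.} In \textsc{Hyperplane Cover} we are given a finite set~$P$ of points in~$\R^d$ and an integer~$k$, and we ask whether~$k$ hyperplanes suffice to cover~$P$. The dimension~$d$ is a constant throughout this paper. The problem is NP-hard already for~$d=2$~\cite{MegiddoT82}, where it is called \textsc{Point Line Cover} and serves as a standard introduction to kernelization. A line through more than~$k$ of the points belongs to every solution, and when no such line remains, a \textsc{yes}-instance has at most~$k^2$ points.

Langerman and Morin~\cite{LangermanM05} extended this argument to a large class of covering problems. Their algorithm reduces \textsc{Hyperplane Cover} to~$\bO(k^d)$ points, and covering by spheres to~$\bO(k^{d+1})$ points. Afshani, Berglin, van Duijn, and Nielsen~\cite{AfshaniBDN16} later used kernels with~$\bO(k^2)$ points for curves in the plane, and with~$\bO(k^3)$ points for planes in space, as the starting point of faster algorithms. How much further can such instances be reduced?

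In the plane, this was answered by Kratsch, Philip, and Ray~\cite{KratschPR16}. They showed that \textsc{Point Line Cover} cannot be reduced to~$\bO(k^{2-\varepsilon})$ points unless \collapse. Their proof has two parts. The first is a reduction from \textsc{Vertex Cover}. The second is a communication protocol, which turns the lower bound of Dell and van Melkebeek~\cite{DellM14} on the number of \emph{bits} into one on the number of \emph{points}. To our knowledge, no lower bound beyond~$k^{2-\varepsilon}$ was known for any~$d \geq 3$.

The difficulty in higher dimensions lies in the first part. It is natural to represent the vertices of a $d$-uniform hypergraph by hyperplanes in general position, and each edge by the point in which its~$d$ hyperplanes meet. One must then show that other hyperplanes are of no use in a cover. In the plane, one can arrange that every other line contains at most two of the points. For~$d \geq 3$ no such bound exists. The edges through two given vertices all lie on a flat of codimension two, and infinitely many hyperplanes contain that flat.

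The upper bounds leave a second question. They limit the number of points but not the length of the coordinates, so they are not kernels in the strict sense. Shortening the coordinates is not an option in general, as there are configurations whose every realization needs exponentially many bits~\cite{GoodmanPS89}. One can instead list all tuples of points that lie on a common hyperplane, but this takes up to~$k^{d(d+1)}$ bits.

\subparagraph{Our results.} We determine the optimal exponent for every~$d$. It is convenient to treat several kinds of covering objects at once. Let~$V$ be a real vector space spanned by finitely many polynomials in~$\Z[x_1,\dots,x_d]$. In the problem \cover{} we are given a finite set~$P \subseteq \Q^d$ and an integer~$k$. The question is whether there are at most~$k$ nonzero members of~$V$ such that each point of~$P$ is a zero of one of them.

Our results apply to a class of spaces that we call \emph{admissible} (\cref{def:admissible}). It includes the spaces that describe hyperplanes, hypersurfaces of degree at most~$\delta$ for any fixed~$\delta$, and spheres. Hyperplanes count as degenerate spheres here. The main result is the following.

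\begin{restatable}{theorem}{lowerTheorem}\label{thm:lower}
Let~$d \geq 2$, let~$V$ be an admissible space in~$d$ variables, and let~$\varepsilon > 0$. Unless \collapse, there is no polynomial-time algorithm that, given an instance~$(P,k)$ of \cover, outputs
\begin{itemize}
\item an equivalent instance of \cover{} with~$\bO(k^{d-\varepsilon})$ points, or
\item an equivalent instance of some fixed decision problem with~$\bO(k^{d-\varepsilon})$ bits.
\end{itemize}
This remains true if all input coordinates are integers with~$\bO(\log k)$ bits.
\end{restatable}

Thus the bound of Langerman and Morin for \textsc{Hyperplane Cover} has the best possible exponent in all dimensions. The same follows for covering by flats of any fixed dimension (\cref{cor:flats}). Our second theorem supplies upper bounds to match. We use~$\tO$ to hide factors that are polylogarithmic in~$k$.

\begin{restatable}{theorem}{upperTheorem}\label{thm:upper}
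Let~$d \geq 2$ and let~$V$ be an admissible space in~$d$ variables whose members have degree at most~$\delta$. There are polynomial-time algorithms that, given an instance~$(P,k)$ of \cover{} whose coordinates have at most~$\ell \geq 2$ bits each, output
\begin{alphaenumerate}
\item a set~$P' \subseteq P$ of at most~$\binom{\delta k+d}{d}$ points such that~$(P',k)$ is equivalent to~$(P,k)$, and
\item an equivalent instance of \cover{} with~$\tO(k^d \cdot \min\{k, \log \ell\})$ bits in total.
\end{alphaenumerate}
\end{restatable}

Part~(a) is a direct application of the polynomial method, as used for sparsification by Jansen and Pieterse~\cite{JansenP19}. We include it to show that the exponent in \cref{thm:lower} is right for every admissible space. Part~(b) is a kernel in the strict sense. Its size is~$\tO(k^d)$ whenever~$\ell \leq 2^{\mathrm{polylog}(k)}$, and it is never more than~$\tO(k^{d+1})$.

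To prove \cref{thm:lower}, we view a point of~$\R^d$ as a monic polynomial of degree~$d$. A vertex becomes a number~$t$, with the hyperplane of all polynomials that have~$t$ as a root. An edge becomes the polynomial whose roots are its vertices. Rather than limiting how many \emph{points} a foreign hypersurface covers, we limit how many \emph{flats} are needed to contain those points. The sunflower lemma shows that a constant number suffices. We then replace each vertex by~$C$ copies, for a large constant~$C$; in the plane, two copies were used in~\cite{KratschPR16}. If one copy of each vertex is kept at random, then a hyperplane of the arrangement survives with probability~$1/C$ and a smaller flat with probability at most~$1/C^2$. This turns any cover into a hitting set, with no loss in the budget.

For part~(b) of \cref{thm:upper} we distinguish two cases. If the input is exponentially long in terms of~$k$, then exhaustive search takes polynomial time. Otherwise the coordinates can be taken modulo a prime with few bits, and the arithmetic on these bits is simulated by gadgets at the price of a larger parameter. This case distinction was combined with reduction modulo a prime by Harnik and Naor~\cite{HarnikN10}, and with gadgets that encode numbers in binary by Jansen and van der Steenhoven~\cite{JansenS23}. Our gadgets come from the reduction built for the lower bound.

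\subparagraph{Organization.} \Cref{sec:prelim} fixes notation and states the results we quote. \Cref{sec:reduction} contains the reduction from hypergraphs to point sets. We derive the lower bounds from it in \cref{sec:lower} and the kernel in \cref{sec:upper}. \Cref{sec:conclusion} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

We write~$[n]$ for~$\{1,\dots,n\}$. Constants in asymptotic notation may depend on~$d$ and~$V$.

\subsection{Covering problems}

\begin{definition}[Admissible space]\label{def:admissible}
A real vector space~$V$ spanned by finitely many polynomials in~$\Z[x_1,\dots,x_d]$ is \emph{admissible} if there is an integer~$\rho \geq 1$ with the following properties.
\begin{itemize}
\item Every polynomial of degree at most~$\rho$ belongs to~$V$.
\item Every nonzero member of~$V$ that is divisible by a product of~$\rho$ real polynomials of degree one has degree exactly~$\rho$.
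\end{itemize}
\end{definition}

The space of all polynomials of degree at most~$\delta$ is admissible with~$\rho=\delta$. The case~$\delta=1$ gives \textsc{Hyperplane Cover}. The space for spheres is spanned by~$1,x_1,\dots,x_d$ and~$\sum_i x_i^2$. It is admissible with~$\rho=1$, because for~$d \geq 2$ the form~$\sum_i x_i^2$ is not a product of two real linear forms.

We let~$\delta$ be the largest degree of a member of~$V$ and put~$D = \dim V$. Fix a basis~$b_1,\dots,b_D$ of~$V$ with integer coefficients, and let~$\varphi(p) = (b_1(p),\dots,b_D(p))$. The \emph{rank} of a point set~$Q$ is the dimension of the span of~$\varphi(Q)$. Some nonzero member of~$V$ vanishes on~$Q$ exactly when this rank is less than~$D$, which gives the following.

\begin{observation}\label{obs:rank}
The pair~$(P,k)$ is a \textsc{yes}-instance of \cover{} if and only if~$P$ is a union of at most~$k$ sets of rank less than~$D$.
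\end{observation}

\subsection{Hypergraphs and protocols}

A \emph{$d$-uniform hypergraph}~$G=(U,E)$ has a vertex set~$U$ and a family~$E$ of $d$-element subsets of~$U$. A \emph{hitting set} is a set of vertices that meets every edge. A \emph{sunflower} with \emph{core}~$Y$ is a family of distinct sets in which any two members have intersection~$Y$.

\begin{lemma}[Sunflower lemma~\cite{ErdosR60}]\label{lem:sunflower}
Let~$j \geq 1$ and~$s \geq 2$. Every family of more than~$j!\,(s-1)^j$ distinct sets of size~$j$ contains a sunflower with~$s$ members.
\end{lemma}

An \emph{oracle communication protocol} for a decision problem has two players. The first holds the input and runs in time polynomial in its length. The second, the \emph{oracle}, has unlimited computational power but does not see the input. At the end, the first player must know the answer. The \emph{cost} is the number of bits sent to the oracle; messages in the other direction are free.

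\begin{theorem}[Dell and van Melkebeek~\cite{DellM14}]\label{thm:dvm}
Let~$d \geq 2$ and~$\varepsilon > 0$. Unless \collapse, no oracle communication protocol of cost~$\bO(n^{d-\varepsilon})$ decides whether a $d$-uniform hypergraph on~$n$ vertices has a hitting set of size at most~$k$, where~$k$ is part of the input.
\end{theorem}

\subsection{Zero patterns}

The \emph{zero pattern} of polynomials~$g_1,\dots,g_M$ at a point~$a$ is the string of~$M$ bits that records for which~$i$ we have~$g_i(a)=0$.

\begin{theorem}[R\'onyai, Babai, and Ganapathy~\cite{RonyaiBG01}]\label{thm:patterns}
Over any field, a sequence of~$M$ polynomials of degree at most~$\Delta$ in~$\nu$ variables has at most~$\binom{M\Delta+\nu}{\nu}$ zero patterns.
\end{theorem}

\section{Representing hypergraphs by point sets}\label{sec:reduction}

In this section we fix~$d \geq 2$ and an admissible space~$V$, and we reduce the hitting set problem to \cover. We first choose an arrangement of hyperplanes. Next we describe how a polynomial of bounded degree can meet its flats. The reduction follows in \cref{lem:reduction}.

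To a point~$x \in \R^d$ we associate the monic polynomial
\[ \pi_x(T) = T^d + x_d T^{d-1} + \dots + x_2 T + x_1. \]
For~$t \in \R$, the function~$h_t(x) = \pi_x(t)$ is a polynomial of degree one in~$x$. Its coefficients at~$x_1$ and~$x_2$ are~$1$ and~$t$, so different values of~$t$ give non-proportional polynomials. For a set~$Y$ of at most~$d$ real numbers, let
\[ F_Y = \{ x \in \R^d \mid h_t(x) = 0 \text{ for all } t \in Y \} \qquad\text{and}\qquad g_Y(T) = \prod_{t \in Y}(T-t). \]
Then~$x \in F_Y$ if and only if~$\pi_x = g_Y \cdot q$ for a monic polynomial~$q$ of degree~$j = d-|Y|$. Sending the non-leading coefficients of~$q$ to those of~$g_Y \cdot q$ therefore defines an affine bijection~$A_Y \colon \R^j \to F_Y$. If~$|Y|=d$, then~$F_Y$ is a single point, which we call~$p_Y$.

We need the numbers~$t$ to be generic in the following sense. For~$j \in [d]$, let~$\sigma_j \colon \R^j \to \R^j$ map~$(z_1,\dots,z_j)$ to the non-leading coefficients of~$\prod_i (T-z_i)$. There are~$s_j = \binom{\delta+j}{j}$ monomials of degree at most~$\delta$ in~$j$ variables. Let~$\Delta_j$ be the determinant of the~$s_j \times s_j$ matrix that evaluates these monomials at~$\sigma_j(z^{(1)}),\dots,\sigma_j(z^{(s_j)})$, where each~$z^{(i)}$ is a tuple of~$j$ variables. This is a polynomial in~$j s_j$ variables with integer coefficients.

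The polynomial~$\Delta_j$ is not zero. Indeed, the image of~$\sigma_j$ contains the nonempty open set of polynomials with~$j$ distinct real roots. No nonzero polynomial vanishes on that image, so the evaluation vectors of its points span~$\R^{s_j}$.

\begin{definition}[Generic set]
A finite set~$\Lambda \subseteq \Z$ is \emph{generic} if, for each~$j \in [d]$, the polynomial~$\Delta_j$ is nonzero on every tuple of~$j s_j$ pairwise distinct elements of~$\Lambda$.
\end{definition}

\begin{lemma}\label{lem:generic}
There is an algorithm that, given~$m \geq 2$, computes in time~$m^{\bO(1)}$ a generic set of~$m$ nonnegative integers of value at most~$m^{\bO(1)}$.
\end{lemma}
\begin{proof}
We add elements to~$\Lambda$ one at a time and maintain a stronger property: for each~$j$, substituting pairwise distinct elements of~$\Lambda$ for \emph{any subset} of the variables of~$\Delta_j$ leaves a nonzero polynomial. This holds for the empty set.

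Suppose it holds for~$\Lambda$, where~$|\Lambda|<m$, but fails for~$\Lambda \cup \{t\}$. Then there are a polynomial~$R \neq 0$, obtained from some~$\Delta_j$ by a substitution from~$\Lambda$, and a remaining variable~$z$, such that~$R$ becomes zero on setting~$z=t$. In that case~$z-t$ divides~$R$. For fixed~$R$ and~$z$, this excludes at most~$\deg R = \bO(1)$ values of~$t$. Each~$\Delta_j$ has a constant number of variables, so there are~$m^{\bO(1)}$ pairs~$(R,z)$. Hence the least nonnegative integer outside~$\Lambda$ that preserves the property is at most~$m^{\bO(1)}$. We find it by testing all substitutions for one candidate after another.
\end{proof}

Fix a generic set~$\Lambda$. For a nonzero polynomial~$f$, let~$\Y(f)$ be the family of inclusion-minimal sets~$Y \subseteq \Lambda$ such that~$|Y| \leq d$ and~$f$ vanishes on all of~$F_Y$. These sets describe the maximal flats of the arrangement that lie in the zero set of~$f$. Since~$F_\emptyset = \R^d$, the empty set is not among them. Since~$F_Z = \{p_Z\}$ when~$|Z|=d$, we also have the following.

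\begin{observation}\label{obs:contains}
If~$Z \subseteq \Lambda$ has size~$d$ and~$f(p_Z)=0$, then~$Z$ contains a member of~$\Y(f)$.
\end{observation}

Although~$f$ may vanish on a great many points~$p_Z$, the next lemma shows that a constant number of flats accounts for all of them. From now on, let~$s = s_d$ and~$K = d \cdot d! \cdot s^d$.

\begin{lemma}\label{lem:few-flats}
If~$|\Lambda| \geq ds$ and~$f$ is a nonzero polynomial of degree at most~$\delta$, then~$|\Y(f)| \leq K$.
\end{lemma}
\begin{proof}
Suppose that~$|\Y(f)|>K$. Then more than~$d!\,s^d$ of its members have the same size. By \cref{lem:sunflower}, they include a sunflower~$Y_1,\dots,Y_s$. Its core~$Y$ is a proper subset of each~$Y_i$, so~$j = d-|Y|$ lies in~$[d]$.

We have~$s_j \leq s$, and therefore~$|Y| + j s_j \leq ds \leq |\Lambda|$. This allows us to enlarge the pairwise disjoint sets~$Y_i \setminus Y$, for~$i \in [s_j]$, to pairwise disjoint subsets~$Z_i$ of~$\Lambda \setminus Y$ of size~$j$. The point~$p_{Y \cup Z_i}$ lies in~$F_{Y_i}$, so~$f$ vanishes on it. Moreover~$p_{Y \cup Z_i} = A_Y(\sigma_j(Z_i))$, where the elements of~$Z_i$ may be listed in any order.

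It follows that~$f \circ A_Y$, a polynomial of degree at most~$\delta$ in~$j$ variables, vanishes at~$\sigma_j(Z_1),\dots,\sigma_j(Z_{s_j})$. As~$\Lambda$ is generic, the matrix that evaluates the monomials at these points is invertible. Hence~$f \circ A_Y$ is the zero polynomial, and~$f$ vanishes on~$F_Y$. This contradicts the minimality of~$Y_1$.
\end{proof}

We can now give the reduction.

\begin{lemma}\label{lem:reduction}
There is a polynomial-time algorithm that, given a $d$-uniform hypergraph~$G=(U,E)$ on~$n \geq 2$ vertices and an integer~$k \geq 0$, outputs a set~$P \subseteq \Z^d$ such that:
\begin{itemize}
\item $G$ has a hitting set of size at most~$k$ if and only if~$(P,Kk)$ is a \textsc{yes}-instance of \cover,
\item $|P| = \bO(|E|)$, and
\item every coordinate of a point in~$P$ has~$\bO(\log n)$ bits.
\end{itemize}
\end{lemma}
\begin{proof}
Let~$C = \rho K$, with~$\rho$ as in \cref{def:admissible}. Use \cref{lem:generic} to compute a generic set~$\Lambda$ of size~$Cn$, and note that~$Cn \geq ds$. Name its elements~$t_{u,i}$ for~$u \in U$ and~$i \in [C]$. We call~$t_{u,1},\dots,t_{u,C}$ the \emph{copies} of~$u$. For each edge~$e$ and each set~$Z$ consisting of one copy of every vertex of~$e$, put the point~$p_Z$ into~$P$.

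This gives~$C^d|E|$ points. Up to sign, their coordinates are elementary symmetric functions of~$d$ integers of value at most~$n^{\bO(1)}$, so they have~$\bO(\log n)$ bits. It remains to prove the equivalence.

\begin{claim}
If~$G$ has a hitting set of size at most~$k$, then~$(P,Kk)$ is a \textsc{yes}-instance.
\end{claim}
\begin{claimproof}
Let~$X$ be such a hitting set. Every point~$p_Z \in P$ is a zero of~$h_t$ for some copy~$t$ of a vertex in~$X$. Split these~$\rho K|X|$ polynomials into~$K|X|$ groups of size~$\rho$ and multiply the polynomials in each group. The products are nonzero and have degree~$\rho$, so they belong to~$V$. Together they cover~$P$.
\end{claimproof}

For the converse, define the \emph{weight} of a nonzero polynomial~$f \in V$ as
\[ \omega(f) = \sum_{Y \in \Y(f)} C^{-|Y|}. \]
The products used above have weight~$\rho/C = 1/K$. No member of~$V$ does better.

\begin{claim}\label{claim:weight}
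Every nonzero~$f \in V$ satisfies~$\omega(f) \leq 1/K$.
\end{claim}
\begin{claimproof}
We distinguish two cases.
\begin{description}
\item[Case: $\Y(f)$ contains fewer than~$\rho$ singletons.] All other members of~$\Y(f)$ have at least two elements. By \cref{lem:few-flats} and~$K \leq C$, we get
\[ \omega(f) \leq \frac{\rho-1}{C} + \frac{K}{C^2} \leq \frac{\rho}{C}. \]
\item[Case: $\Y(f)$ contains singletons~$\{t_1\},\dots,\{t_\rho\}$.] Then~$f$ vanishes on the zero set of each~$h_{t_i}$, so each~$h_{t_i}$ divides~$f$. These polynomials are pairwise non-proportional, so their product divides~$f$ as well. Since~$V$ is admissible,~$f$ is a constant multiple of that product.

Now let~$Y \in \Y(f)$. Choose a real number~$t_0 \notin \{t_1,\dots,t_\rho\}$, and let~$x \in F_Y$ be the point with~$\pi_x = g_Y \cdot (T-t_0)^{d-|Y|}$. From~$f(x)=0$ we obtain~$\pi_x(t_i)=0$ for some~$i \in [\rho]$, and hence~$t_i \in Y$. By minimality,~$Y=\{t_i\}$. So~$\Y(f)$ consists of these~$\rho$ singletons only, and~$\omega(f)=\rho/C$.
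\end{description}
In both cases~$\omega(f) \leq \rho/C = 1/K$.
\end{claimproof}

\begin{claim}
If~$(P,Kk)$ is a \textsc{yes}-instance, then~$G$ has a hitting set of size at most~$k$.
\end{claim}
\begin{claimproof}
Let~$f_1,\dots,f_r$ be nonzero members of~$V$ that cover~$P$, with~$r \leq Kk$. Select one copy of each vertex, uniformly and independently, and let~$S \subseteq \Lambda$ be the set of selected copies. Build a set~$X \subseteq U$ as follows. For each~$i \in [r]$ and each~$Y \in \Y(f_i)$ with~$Y \subseteq S$, add to~$X$ one vertex that has a copy in~$Y$. This is possible because~$Y$ is nonempty.

The set~$X$ is a hitting set, whatever the outcome of the selection. To see this, take an edge~$e$ and let~$Z \subseteq S$ consist of the selected copies of its vertices. The point~$p_Z$ belongs to~$P$, so it is a zero of some~$f_i$. By \cref{obs:contains}, there is a set~$Y \in \Y(f_i)$ with~$Y \subseteq Z \subseteq S$. The vertex that was added for~$Y$ lies in~$e$.

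A fixed set~$Y$ is contained in~$S$ with probability~$C^{-|Y|}$ if its elements are copies of different vertices, and with probability zero otherwise. By \cref{claim:weight},
\[ \mathbb{E}|X| \leq \sum_{i=1}^r \omega(f_i) \leq \frac{r}{K} \leq k. \]
Some selection therefore gives~$|X| \leq k$.
\end{claimproof}

The first and the last claim establish the equivalence.
\end{proof}

\section{Lower bounds on the number of points}\label{sec:lower}

Combined with \cref{thm:dvm}, the reduction already rules out small encodings. An instance with few points need not have a small encoding, however, since its coordinates may be long. We deal with this as Kratsch, Philip, and Ray~\cite{KratschPR16} do, by letting the oracle run a binary search over all combinatorial types. They use order types in the plane, whereas we use the rank function of \cref{sec:prelim}.

\begin{lemma}\label{lem:protocol}
Fix a space~$V$ spanned by finitely many integer polynomials in any fixed number of variables. A polynomial-time player who holds rational points~$p_1,\dots,p_N$ can let the oracle determine the rank of~$\{p_i \mid i \in I\}$ for all~$I \subseteq [N]$ by sending~$\bO(N \log (N+2))$ bits.
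\end{lemma}
\begin{proof}
The \emph{type} of the sequence~$p_1,\dots,p_N$ is the bit string that records, for each nonempty~$I \subseteq [N]$ of size at most~$D$, whether the vectors~$\varphi(p_i)$ with~$i \in I$ are linearly independent. The type has length at most~$(N+1)^D$, can be computed in polynomial time, and determines all ranks.

Real vectors are linearly dependent exactly when their Gram determinant is zero. For each~$I$, this determinant is a polynomial of degree at most~$2\delta D$ in the~$\bO(N)$ coordinates of the points. Types are thus zero patterns of at most~$(N+1)^D$ polynomials of constant degree. By \cref{thm:patterns}, there are at most~$2^{\bO(N \log (N+2))}$ of them.

The player starts by sending~$N$. The oracle lists all types of sequences of~$N$ rational points in lexicographic order. In each round it sends the median of its current list, and the player answers with one bit that says whether the true type is at most this string. The oracle then discards the half of the list that has been excluded. After~$\bO(N \log (N+2))$ rounds, only the true type is left.
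\end{proof}

\lowerTheorem*
\begin{proof}
Suppose that such an algorithm exists. We may assume~$\varepsilon<1$. We give a protocol for the problem in \cref{thm:dvm}.

Let~$(G,k)$ be the input, where~$G$ has~$n \geq 2$ vertices and, without loss of generality,~$0 \leq k \leq n$. The first player adds~$n$ pairwise disjoint edges on new vertices and raises~$k$ by~$n$, which does not change the answer. The player then applies \cref{lem:reduction}. The result is an equivalent instance~$(P,k')$ of \cover{} with~$k' = \Theta(n)$, whose coordinates are integers with~$\bO(\log k')$ bits. The assumed algorithm is run on this instance.

If it outputs~$\bO(n^{d-\varepsilon})$ bits, then the player sends them to the oracle, which returns the answer. Suppose instead that it outputs an instance~$(P',k'')$ with~$N = \bO(n^{d-\varepsilon})$ points. Every single point can be covered, so we may replace~$k''$ by~$\min\{k'',N\}$. The player sends this number and follows \cref{lem:protocol}. By \cref{obs:rank}, the oracle can now decide the instance.

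In either case the cost is~$\bO(n^{d-\varepsilon}\log n) = \bO(n^{d-\varepsilon/2})$. By \cref{thm:dvm}, this implies \collapse.
\end{proof}

For covering by flats of dimension~$j$, the method of Langerman and Morin~\cite{LangermanM05} gives~$\bO(k^{j+1})$ points. This exponent is optimal as well.

\begin{corollary}\label{cor:flats}
Fix integers~$1 \leq j < a$ and let~$\varepsilon>0$. Unless \collapse, no polynomial-time algorithm reduces the problem of covering points in~$\Q^a$ by~$k$ flats of dimension~$j$ to an equivalent instance with~$\bO(k^{j+1-\varepsilon})$ points.
\end{corollary}
\begin{proof}
Identify~$\R^{j+1}$ with a subspace of~$\R^a$. The intersection of this subspace with a flat of dimension~$j$ lies in one of its hyperplanes, and each of its hyperplanes is such a flat. An instance of \textsc{Hyperplane Cover} in dimension~$d=j+1$ is therefore also an instance of the stated problem, with the same answer.

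Now repeat the proof of \cref{thm:lower}, applying \cref{lem:protocol} to the space of polynomials of degree at most one in~$a$ variables. The oracle can decide the reduced instance, because a set lies on a flat of dimension~$j$ exactly when its rank is at most~$j+1$.
\end{proof}

\section{A kernel with few bits}\label{sec:upper}

We reduce the instance in three steps. First we discard points, then we move to a small finite field, and finally we return to \cover{} by way of \cref{lem:reduction}. The first step is the basis argument of~\cite{JansenP19}.

\begin{lemma}\label{lem:points}
There is a polynomial-time algorithm that, given an instance~$(P,k)$ of \cover, outputs a set~$P' \subseteq P$ of at most~$\binom{\delta k+d}{d}$ points such that~$(P',k)$ is equivalent to~$(P,k)$.
\end{lemma}
\begin{proof}
If~$k \geq |P|$, then the answer is \textsc{yes} and we output the empty set. Otherwise, let~$\psi(p)$ be the vector of values at~$p$ of all~$\binom{\delta k+d}{d}$ monomials of degree at most~$\delta k$. Choose~$P' \subseteq P$ such that the vectors~$\psi(p)$ with~$p \in P'$ form a basis of the span of~$\psi(P)$. As~$k<|P|$, Gaussian elimination does this in polynomial time.

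A cover of~$P$ also covers~$P'$. Conversely, suppose that~$f_1,\dots,f_r \in V$ cover~$P'$, with~$r \leq k$. Their product has degree at most~$\delta k$, so its value at~$p$ is a linear function of~$\psi(p)$. This function is zero on the basis, and hence on all of~$\psi(P)$. Thus every point of~$P$ is a zero of some~$f_i$.
\end{proof}

\begin{lemma}\label{lem:prime}
There is a polynomial-time algorithm that, given a set~$P$ of~$N \geq 1$ points whose coordinates have at most~$\ell \geq 2$ bits, outputs a prime~$q$ and a vector~$v_p \in \F_q^D$ for each~$p \in P$, such that:
\begin{itemize}
\item $\log q = \bO(\log N + \log \ell)$, and
\item the rank of each~$Q \subseteq P$ equals the rank of~$\{v_p \mid p \in Q\}$ over~$\F_q$.
\end{itemize}
\end{lemma}
\begin{proof}
We may take~$\ell$ to be the largest length that occurs in the input. Scale each~$\varphi(p)$ by a nonzero integer to obtain an integer vector with entries of~$\bO(\ell)$ bits. These vectors are the rows of an~$N \times D$ matrix. It has~$\bO(N^D)$ square submatrices, and the determinant of each has~$\bO(\ell)$ bits. Consequently, only~$M = \bO(N^D \ell)$ primes divide one of the nonzero determinants.

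One of the first~$M+1$ primes divides none of them. This prime~$q$ is at most~$\bO(M^2)$, and trying the primes in order finds it in polynomial time. Let~$v_p$ be the row of~$p$ taken modulo~$q$. A square submatrix is singular modulo~$q$ if and only if it is singular over~$\Q$, so all ranks are preserved.
\end{proof}

\begin{lemma}\label{lem:gadgets}
There is a polynomial-time algorithm that, given a prime~$q$ with~$b$ bits, vectors~$v_1,\dots,v_N \in \F_q^D$, and an integer~$k$, outputs an instance of \cover{} such that:
\begin{itemize}
\item it is a \textsc{yes}-instance if and only if the vectors can be partitioned into at most~$k$ sets of rank less than~$D$, and
\item it has~$Nb \cdot \log^{\bO(1)}(Nb)$ bits.
\end{itemize}
\end{lemma}
\begin{proof}
Assume that~$k<N$, as otherwise the answer is \textsc{yes}. The desired partition exists if and only if there are nonzero vectors~$y_1,\dots,y_N \in \F_q^D$, taking at most~$k$ distinct values, such that~$\langle y_i, v_i\rangle = 0$ for all~$i$.

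We build a Boolean circuit that checks this condition. Regard each~$v_i$ as a vector of integers in~$\{0,\dots,q-1\}$. The inputs of the circuit are the entries of the~$y_i$, with~$b$ bits each, together with nonnegative integers~$c_1,\dots,c_N$ of~$\bO(b)$ bits. For each~$i$, the circuit verifies that the entries of~$y_i$ are less than~$q$, that they are not all zero, and that~$\langle y_i,v_i\rangle = c_i q$ over the integers. With fast multiplication~\cite{SchonhageS71}, this takes~$b \log^{\bO(1)} b$ gates per index.

Next, the circuit sorts the~$y_i$ using Batcher's network~\cite{Batcher68}, which has~$\bO(N \log^2 N)$ comparators of~$\bO(b)$ gates each. It then verifies that fewer than~$k$ consecutive pairs in the sorted list differ. In total there are~$g = Nb \log^{\bO(1)}(Nb)$ gates, and the circuit is satisfiable exactly when the partition exists.

The standard reductions from circuit satisfiability to \textsc{3-SAT} and from there to \textsc{Vertex Cover}~\cite{GareyJ79} produce an equivalent instance with~$\bO(g)$ vertices and edges. Add~$d-2$ new private vertices to each edge to obtain a $d$-uniform hypergraph. The size of a minimum hitting set is unchanged, since a private vertex can be exchanged for an original endpoint of its edge. \Cref{lem:reduction} turns this hypergraph into an equivalent instance of \cover{} with~$\bO(g)$ points. The coordinates and the parameter of that instance have~$\bO(\log g)$ bits each.
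\end{proof}

\upperTheorem*
\begin{proof}
Part~(a) is \cref{lem:points}. For part~(b), apply that lemma first, so that~$N = \bO(k^d)$ points remain. If~$k \leq 1$ or~$N=0$, we solve the instance directly and output a fixed instance with the same answer. Otherwise, take~$\ell$ to be the largest length of a remaining coordinate, or~$2$ if that is larger. There are two cases.
\begin{description}
\item[Case $\ell \geq k^k$:] Each maximal subset of rank less than~$D$ has the form~$\{p \mid \varphi(p) \in \operatorname{span} \varphi(B)\}$ for a set~$B$ of fewer than~$D$ points. There are at most~$(N+1)^D$ such subsets. By \cref{obs:rank}, we can decide the instance by trying all $k$-tuples of them. Their number is~$k^{\bO(k)} \leq \ell^{\bO(1)}$, so this takes time polynomial in the input length. We again output a fixed instance with the same answer.
\item[Case $\ell < k^k$:] Now~$\log \ell < k \log k$. \Cref{lem:prime} gives a prime with
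\[ b = \bO(\log k + \log \ell) = \tO(\min\{k, \log \ell\}) \]
bits, along with vectors over~$\F_q$ that have the same ranks as the points. We pass these to \cref{lem:gadgets}. By \cref{obs:rank}, its output is equivalent to~$(P,k)$. Since~$Nb \leq k^{\bO(1)}$, the output has~$\tO(Nb) = \tO(k^d \cdot \min\{k, \log \ell\})$ bits.\qedhere
\end{description}
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Unless \collapse, the smallest exponent that polynomial-time preprocessing can achieve for the number of points is~$d$. This holds in each fixed dimension~$d \geq 2$, whether one covers by hyperplanes, by spheres, or by hypersurfaces of bounded degree. The exponent~$d$ also governs the number of bits, provided that the coordinates have quasi-polynomial length.

For algorithms that keep~$k$ and only delete points, the bound~$\binom{k+d}{d}$ for \textsc{Hyperplane Cover} is exact, without any complexity assumption. This can be seen from the classical interpolation lattices of Chung and Yao~\cite{ChungY77}. Take a set~$\Lambda$ of~$k+d$ numbers and all points~$p_Y$ with~$Y \subseteq \Lambda$ and~$|Y|=d$. The polynomial~$\prod_{t \in \Lambda \setminus Y} h_t$ vanishes on all of these points except~$p_Y$, so every proper subset can be covered by~$k$ hyperplanes. These~$\binom{k+d}{d}$ products are linearly independent and therefore span the polynomials of degree at most~$k$. It follows that no nonzero polynomial of degree at most~$k$ vanishes on the whole set.

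Two questions remain. When the coordinates are exponentially long in~$k$, our kernel has~$\tO(k^{d+1})$ bits, while the lower bound is~$k^{d-\varepsilon}$. We do not know which of the two is closer to the truth. Furthermore, our reduction needs the space~$V$ to be admissible, because \cref{claim:weight} leaves no slack for a polynomial that contains~$\rho$ hyperplanes of the arrangement and has further zeros. Is the optimal exponent equal to~$d$ for every space that contains all polynomials of degree one?

\begin{thebibliography}{99}

\bibitem{AfshaniBDN16}
Peyman Afshani, Edvin Berglin, Ingo van Duijn, and Jesper Sindahl Nielsen.
Applications of incidence bounds in point covering problems.
In \emph{Proc.\ 32nd SoCG}, 2016.

\bibitem{Batcher68}
Kenneth E. Batcher.
Sorting networks and their applications.
In \emph{Proc.\ AFIPS Spring Joint Computer Conference}, 1968.

\bibitem{ChungY77}
K. C. Chung and T. H. Yao.
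On lattices admitting unique Lagrange interpolations.
\emph{SIAM J. Numer. Anal.}, 14(4), 1977.

\bibitem{DellM14}
Holger Dell and Dieter van Melkebeek.
Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses.
\emph{J. ACM}, 61(4), 2014.

\bibitem{ErdosR60}
Paul Erd\H{o}s and Richard Rado.
Intersection theorems for systems of sets.
\emph{J. London Math. Soc.}, 35, 1960.

\bibitem{GareyJ79}
Michael R. Garey and David S. Johnson.
\emph{Computers and Intractability: A Guide to the Theory of NP-Completeness}.
W. H. Freeman, 1979.

\bibitem{GoodmanPS89}
Jacob E. Goodman, Richard Pollack, and Bernd Sturmfels.
Coordinate representation of order types requires exponential storage.
In \emph{Proc.\ 21st STOC}, 1989.

\bibitem{HarnikN10}
Danny Harnik and Moni Naor.
On the compressibility of NP instances and cryptographic applications.
\emph{SIAM J. Comput.}, 39(5), 2010.

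\bibitem{JansenP19}
Bart M. P. Jansen and Astrid Pieterse.
Optimal sparsification for some binary CSPs using low-degree polynomials.
\emph{ACM Trans. Comput. Theory}, 11(4), 2019.

\bibitem{JansenS23}
Bart M. P. Jansen and Bart van der Steenhoven.
Kernelization for counting problems on graphs: Preserving the number of minimum solutions.
arXiv:2310.04303, 2023.

\bibitem{KratschPR16}
Stefan Kratsch, Geevarghese Philip, and Saurabh Ray.
Point line cover: The easy kernel is essentially tight.
\emph{ACM Trans. Algorithms}, 12(3), 2016. Preliminary version in SODA 2014.

\bibitem{LangermanM05}
Stefan Langerman and Pat Morin.
Covering things with things.
\emph{Discrete Comput. Geom.}, 33(4), 2005.

\bibitem{MegiddoT82}
Nimrod Megiddo and Arie Tamir.
On the complexity of locating linear facilities in the plane.
\emph{Oper. Res. Lett.}, 1(5), 1982.

\bibitem{RonyaiBG01}
Lajos R\'onyai, L\'aszl\'o Babai, and Murali K. Ganapathy.
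On the number of zero-patterns of a sequence of polynomials.
\emph{J. Amer. Math. Soc.}, 14(3), 2001.

\bibitem{SchonhageS71}
Arnold Sch\"onhage and Volker Strassen.
Schnelle Multiplikation gro{\ss}er Zahlen.
\emph{Computing}, 7, 1971.

\end{thebibliography}

\end{document}
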